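\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Boundedness threshold for the full ARKS system]{The boundedness threshold of the full attraction-repulsion Keller-Segel system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the system
\[
\begin{cases}
u_t=\Delta u-\nabla\cdot(\chi u\nabla v)+\nabla\cdot(\xi u\nabla w),\\
v_t=D_1\Delta v+\alpha u-\beta v,\qquad w_t=D_2\Delta w+\gamma u-\delta w
\end{cases}
\]
in a smooth bounded planar domain with Neumann boundary conditions. Jin and Wang proved boundedness and convergence when $\frac{\xi\gamma}{\chi\alpha}\ge\max\{\frac{D_1}{D_2},\frac{D_2}{D_1},\frac\beta\delta,\frac\delta\beta\}$. We show that radial solutions in a disc are global and bounded, whatever their mass, under the single condition $\frac{\xi\gamma}{\chi\alpha}\ge\frac{D_2}{D_1}$. This condition is necessary and sufficient for an eventual bound that depends only on a bound for the mass. If $D_1\le D_2$, the same characterization holds for all solutions in every domain. We also weaken the condition for convergence and obtain an exponential rate throughout, including the borderline cases. The main tool is a Liouville theorem for ancient solutions of finite mass, which needs no Lyapunov functional.
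\end{abstract}

\subjclass[2020]{35B40, 35B45, 35B53, 35K57, 92C17}
\keywords{Chemotaxis, attraction-repulsion, Liouville theorem, global stability}
\maketitle

\section{Introduction}

Luca et al.\ \cite{Luca} modelled the clustering of microglia in Alzheimer's disease by a cell density $u$ that produces both an attractant $v$ and a repellent $w$. In its fully parabolic form, this attraction-repulsion Keller-Segel (ARKS) system is
\begin{equation}\label{ARKS}
\begin{cases}
u_t=\Delta u-\nabla\cdot(\chi u\nabla v)+\nabla\cdot(\xi u\nabla w),&x\in\Omega,\ t>0,\\
v_t=D_1\Delta v+\alpha u-\beta v,&x\in\Omega,\ t>0,\\
w_t=D_2\Delta w+\gamma u-\delta w,&x\in\Omega,\ t>0,\\
\partial_\nu u=\partial_\nu v=\partial_\nu w=0,&x\in\partial\Omega,\ t>0,\\
(u,v,w)(x,0)=(u_0,v_0,w_0)(x),&x\in\Omega.
\end{cases}
\end{equation}
Throughout, $\Omega\subset\R^2$ is a smooth bounded domain, all parameters are positive, and $0\le(u_0,v_0,w_0)\in[W^{1,\infty}(\Omega)]^3$ with $u_0\not\equiv0$. The mass $m=\int_\Omega u_0$ is conserved, and we put $\bar u=m/|\Omega|$.

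When $D_1=D_2$, the combination $\xi w-\chi v$ satisfies a heat equation. This observation of Tao and Wang \cite{TW} leads to boundedness for all masses when repulsion dominates, in the sense that $\xi\gamma\ge\chi\alpha$ \cite{TW,Jin,LT}. See \cite{LMZ} for convergence under restrictions on the mass, and \cite{FS} for the case of dominant attraction.

When $D_1\ne D_2$, this reduction is lost. Jin and Wang \cite{JW} found a Lyapunov functional under the hypothesis
\begin{equation}\label{JW}
\frac{\xi\gamma}{\chi\alpha}\ge\max\Big\{\frac{D_1}{D_2},\frac{D_2}{D_1},\frac\beta\delta,\frac\delta\beta\Big\}.
\end{equation}
They deduced that all solutions are bounded and converge to $(\bar u,\frac\alpha\beta\bar u,\frac\gamma\delta\bar u)$, exponentially if $\frac{\xi\gamma}{\chi\alpha}>\max\{\frac\beta\delta,\frac\delta\beta\}$. They asked whether \eqref{JW} is necessary for global existence, and how solutions behave when it fails. Prevention of blow-up by strong repulsion is also the subject of Lin and Xiang \cite{LX}. We have not been able to compare hypotheses with that paper, and it may overlap with the parts of Theorems \ref{T2} and \ref{T3} that concern strong repulsion.

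The natural candidate for the true threshold is
\begin{equation}\label{sharp}
\kappa:=\frac{\chi\alpha}{D_1}-\frac{\xi\gamma}{D_2}\le0,\qquad\text{that is,}\qquad\frac{\xi\gamma}{\chi\alpha}\ge\frac{D_2}{D_1}.
\end{equation}
This is the criterion of \cite{TW} when both signal equations are elliptic. Its sufficiency for \eqref{ARKS} is conjectured in a commented-out passage of the arXiv source of \cite{JW}. We prove it for radial solutions and all parameters, and for all solutions when $D_1\le D_2$.

We call \eqref{ARKS} \emph{dissipative up to mass $M$} in a class of initial data if there is a constant $K$ such that every solution from that class with $m\le M$ is global and satisfies
\[
\limsup_{t\to\infty}\|u(t)\|_{L^\infty}\le K .
\]
Each such solution is then bounded on $\Omega\times(0,\infty)$. A function is \emph{$k$-symmetric} if it is invariant under the rotation by $2\pi/k$ about the origin.

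\begin{theorem}\label{T1}
Let $\Omega$ be a disc centred at the origin and let $M>0$.
\begin{enumerate}
\item[(i)] If $\kappa M<4\pi$, then \eqref{ARKS} is dissipative up to mass $M$ for radial data. More generally, there is $k_0$ such that this holds for $k$-symmetric data, for each $k\ge k_0$.
\item[(ii)] If $\kappa M>8\pi$, there are radial steady states of mass at most $M$ with $\|u\|_{L^\infty}$ arbitrarily large.
\end{enumerate}
Hence the radial problem is dissipative up to every mass if and only if \eqref{sharp} holds.
\end{theorem}

For general data we need some notation. Let $0<\lambda_1\le\lambda_2\le\cdots$ be the positive Neumann eigenvalues of $-\Delta$, and put $p_j=D_1\lambda_j+\beta$ and $q_j=D_2\lambda_j+\delta$. For $p,q>0$ define
\[
\mu(p,q)=\sup_{y\ge0}\Big(\frac{\chi\alpha p}{p^2+y}-\frac{\xi\gamma q}{q^2+y}\Big)\ge0,
\]
and set $\mu_\infty=\mu(D_1,D_2)$ and $\mu_\Omega=\sup_{j\ge1}\lambda_j\mu(p_j,q_j)$. Clearing denominators shows that
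\begin{equation}\label{mu0}
\mu(p,q)=0\iff\frac{\xi\gamma}{\chi\alpha}\ge\max\Big\{\frac pq,\frac qp\Big\}.
\end{equation}
Finally, let $N\approx11.70$ be the squared $L^2$ norm of the ground state of $\Delta Q-Q+Q^3=0$ in $\R^2$.

\begin{theorem}\label{T2}
Let $\Omega$ be any smooth bounded planar domain and let $M>0$.
\begin{enumerate}
\item[(i)] If $\mu_\infty M<N$, then \eqref{ARKS} is dissipative up to mass $M$ for all data. This holds for every $M$, $\beta$ and $\delta$ when $\frac{\xi\gamma}{\chi\alpha}\ge\max\{\frac{D_1}{D_2},\frac{D_2}{D_1}\}$.
\item[(ii)] If $\kappa M>4\pi$, there are steady states of mass at most $M$ with $\|u\|_{L^\infty}$ arbitrarily large.
\end{enumerate}
Hence, for $D_1\le D_2$, the problem is dissipative up to every mass if and only if \eqref{sharp} holds.
\end{theorem}

\begin{theorem}\label{T3}
There is $c_\Omega>0$, depending only on $\Omega$, such that every solution with $\mu_\Omega m<c_\Omega$ is global and converges exponentially in $L^\infty$ to $(\bar u,\frac\alpha\beta\bar u,\frac\gamma\delta\bar u)$. This applies to all solutions if
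\begin{equation}\label{stab}
\frac{\xi\gamma}{\chi\alpha}\ge\max\Big\{\frac{D_1}{D_2},\frac{D_2}{D_1},\frac{D_1\lambda_1+\beta}{D_2\lambda_1+\delta},\frac{D_2\lambda_1+\delta}{D_1\lambda_1+\beta}\Big\}.
\end{equation}
Conversely, suppose that \eqref{stab} fails. Once $D_1,D_2,\beta,\delta$ are multiplied by a sufficiently large common factor, which does not affect \eqref{stab}, the constant state is linearly unstable for all large masses. If $D_1\le D_2$ and $p_1\le q_1$, no such factor is needed.
\end{theorem}

\begin{remark}
For $D_1=10D_2$, condition \eqref{JW} requires $\xi\gamma\ge10\chi\alpha$, whereas Theorem \ref{T1} requires only $\xi\gamma\ge\chi\alpha/10$. Thus radial solutions of arbitrary mass can be bounded although $\xi\gamma<\chi\alpha$.
\end{remark}

\begin{remark}
If $D_1\le D_2$, the expression defining $\mu_\infty$ is at most $\kappa/(1+y/D_1^2)$, with equality at $y=0$. So $\mu_\infty=\max\{\kappa,0\}$. For $\kappa>0$, Theorem \ref{T2} then places the critical mass for dissipativity between $N/\kappa\approx11.70/\kappa$ and $4\pi/\kappa\approx12.57/\kappa$.
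\end{remark}

\begin{remark}
The ratio $p_1/q_1$ lies between $D_1/D_2$ and $\beta/\delta$. Hence \eqref{JW} implies \eqref{stab}, and Theorem \ref{T3} contains the main theorem of \cite{JW}. Condition \eqref{stab} is strictly weaker whenever $\max\{\frac\beta\delta,\frac\delta\beta\}>\max\{\frac{D_1}{D_2},\frac{D_2}{D_1}\}$.
\end{remark}

\noindent\textbf{Outline of proof.} For Theorem \ref{T1} we rescale near a large maximum, as in the method of \cite{PQS}. (See \cite{CLW} for ancient solutions of the parabolic-elliptic Keller-Segel system.) The limit is an ancient solution of finite mass whose drift depends on its whole past. Following \cite{JL}, we study the mass $Y(r,t)$ outside the disc of radius $r$.

The key point is that the memory disappears wherever $Y$ is small. By Harnack's inequality, almost all the mass then sat near the origin in the recent past, so the drift is close to that of a stationary point mass. Under \eqref{sharp} this drift cannot confine the cells. A barrier then keeps $Y$ away from zero for all $r$, which contradicts the finiteness of the mass.

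For Theorems \ref{T2} and \ref{T3} we estimate the coupling term in the entropy identity by Plancherel's theorem in time. This is the passivity argument of control theory \cite{DV}. The steady states come from a variant of the microcanonical variational principle of \cite{CLMP}, and the instability from a Routh-Hurwitz computation as in \cite{LSW}.

\medskip
Two questions are left open. First, when $\frac{D_2}{D_1}\le\frac{\xi\gamma}{\chi\alpha}<\frac{D_1}{D_2}$, we do not decide boundedness for nonsymmetric data with $\mu_\infty m\ge N$. Our Liouville theorem needs no symmetry, but it does need the concentration point to stay fixed. Second, for $\kappa>0$ we disprove dissipativity through a family of steady states. We do not construct a single unbounded solution.

\section{Preliminary inequalities}

We write $\|\cdot\|_p$ for $L^p$ norms. The constants $C$ and $c$ may depend on $\Omega$, the parameters, $M$, and auxiliary numbers such as $\eps$. Constants that may also depend on the initial data are denoted by $C_0$. For $f\ge0$ with mean $\bar f$, let
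\[
H(f)=\int_\Omega f\ln\frac f{\bar f},\qquad I(f)=\int_\Omega\frac{|\nabla f|^2}f .
\]

\begin{lemma}\label{Lent}
There is $c_\Omega\in(0,N]$, and for each $\eps>0$ there is $C_\eps$, such that every positive $f\in C^1(\bar\Omega)$ of mass $m$ satisfies
\begin{gather}
\frac{\|f-\bar f\|_1^2}{2m}\le H(f)\le\frac{\|f-\bar f\|_2^2}{\bar f},\qquad c_\Omega\|f-\bar f\|_2^2\le mI(f),\label{CK}\\
\|f\|_2^2\le\frac{1+\eps}N\,mI(f)+C_\eps m^2.\label{GN}
\end{gather}
\end{lemma}

\begin{proof}
The bounds on $H$ follow from the Csisz\'ar-Kullback-Pinsker inequality and from $\ln z\le z-1$. The last bound in \eqref{CK} follows from $\|f-\bar f\|_2\le C\|\nabla f\|_1$ and $\|\nabla f\|_1^2\le mI(f)$.

Weinstein's inequality \cite{We} states that $\|g\|_4^4\le\frac2N\|g\|_2^2\|\nabla g\|_2^2$ on $\R^2$. By reflection it holds on a half-plane with constant $4/N$. Flattening the boundary, we cover $\bar\Omega$ by finitely many small discs such that it holds in $\Omega$, with constant $4(1+\eps)/N$, for functions supported in one of them. Take smooth $\phi_i$ subordinate to this cover with $\sum\phi_i^2=1$, and put $g_i=\phi_i\sqrt f$. Then
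\[
\sum\|g_i\|_2^2=m,\qquad\sum\|\nabla g_i\|_2^2=\tfrac14I(f)+\int_\Omega f\sum|\nabla\phi_i|^2 .
\]
Since $\|f\|_2\le\sum\|g_i\|_4^2$, the Cauchy-Schwarz inequality gives \eqref{GN}.
\end{proof}

The next lemma comes from \cite[Lemma 1.3]{Wi}. Its second estimate is the dual of the first.

\begin{lemma}\label{Lsg}
Let $e^{t\Delta}$ be the Neumann heat semigroup, let $1\le q\le p\le\infty$, and put $\omega=\frac12+\frac1q-\frac1p$. Then, for $t>0$ and $F\cdot\nu=0$ on $\partial\Omega$,
\[
\|\nabla e^{t\Delta}f\|_p\le C(1+t^{-\omega})\|f\|_q,\qquad\|e^{t\Delta}\nabla\cdot F\|_p\le C(1+t^{-\omega})\|F\|_q .
\]
Also $\|e^{t\Delta}f\|_\infty\le C(1+t^{-1/q})\|f\|_q$.
\end{lemma}

We also use the classical local estimates for equations with bounded coefficients \cite[Chapter VI]{Li}.

\begin{lemma}\label{Lloc}
{\rm(i)} Let $f\ge0$ solve $f_t=\Delta f+\nabla\cdot(fF)$ in $B_h(x)\times(t-h^2,t]$, with $|F|\le1/h$. Then
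\[
f(x,t)\le Ch^{-2}\sup_{t-h^2<\tau\le t}\int_{B_h(x)}f(\tau).
\]
Solutions with $f$ and $F$ uniformly bounded are uniformly H\"older continuous in smaller cylinders with the same top time.

{\rm(ii)} Let $Y\ge0$ solve $Y_t=Y_{rr}+gY_r$ in $(0,\infty)\times(-\infty,0]$, with $|g|\le A/r$. Then $Y(r,t)\le C(A,r,t)\,Y(1,0)$ for all $r>0$ and $t<0$.
\end{lemma}

Finally, if $f\ge0$ is $k$-symmetric with mass $m$, then
\begin{equation}\label{sector}
\int_{B_h(x)}f\le m\Big(\frac h{|x|}+\frac1k\Big)\qquad(x\ne0,\ h>0).
\end{equation}
This is trivial for $h\ge|x|$. For $h<|x|$ the disc lies in a sector of opening at most $\pi h/|x|$, and every sector of opening $2\pi/k$ carries mass $m/k$.

\section{Boundedness criterion, entropy estimate and Liouville theorem}

\subsection{Local existence}
From now on we replace $(v,w)$ by $(\chi v,\xi w)$ and put $a=\chi\alpha$, $b=\xi\gamma$ and $s=w-v$. The system becomes
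\begin{equation}\label{sys}
u_t=\Delta u+\nabla\cdot(u\nabla s),\quad v_t=D_1\Delta v-\beta v+au,\quad w_t=D_2\Delta w-\delta w+bu .
\end{equation}
We recall \cite[Lemmas 3.1 and 3.2]{JW}.

\begin{lemma}\label{LS}
There is a unique maximal classical solution on an interval $[0,T_{\max})$. It conserves mass, and $u>0$ for $t>0$. If $\sup_{t<T_{\max}}\|u(t)\|_2<\infty$, then $T_{\max}=\infty$ and $u$ is bounded.
\end{lemma}

By uniqueness, rotational symmetries are preserved. Moving the time origin slightly forward, we assume that the solution is classical and $u$ is positive up to $t=0$. Let $v^0(t)=e^{t(D_1\Delta-\beta)}v_0$ and $w^0(t)=e^{t(D_2\Delta-\delta)}w_0$. Then
\begin{equation}\label{Dv}
v(t)=v^0(t)+a\int_0^te^{-\beta\tau}e^{D_1\tau\Delta}u(t-\tau)\,d\tau,
\end{equation}
and similarly for $w$. For $0<h\le t$ we also have
\begin{equation}\label{Du}
u(t)=e^{h\Delta}u(t-h)+\int_0^he^{\tau\Delta}\nabla\cdot(u\nabla s)(t-\tau)\,d\tau .
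\end{equation}

\subsection{Boundedness criterion}

\begin{lemma}\label{Lcrit}
Let $m\le M$ and $0<\sigma<\min\{\beta,\delta\}$. Suppose that
\begin{equation}\label{crit}
\int_0^Te^{2\sigma t}\|u\|_2^2\,dt\le C_0+Ce^{2\sigma T}\qquad\text{for all }T<T_{\max}.
\end{equation}
Then $T_{\max}=\infty$, and $\limsup_{t\to\infty}\|u(t)\|_\infty$ is bounded by a constant independent of the data.
\end{lemma}

\begin{proof}
Testing the equation for $v$ with $-\Delta v$ gives
\[
\frac d{dt}\|\nabla v\|_2^2+2\beta\|\nabla v\|_2^2+D_1\|\Delta v\|_2^2\le\frac{a^2}{D_1}\|u\|_2^2,
\]
and likewise for $w$. Hence \eqref{crit} also holds with $\Delta s$ in place of $u$. For $y=\|u\|_2^2$, Ladyzhenskaya's inequality gives
\[
y'+2\|\nabla u\|_2^2=\int_\Omega u^2\Delta s\le C(\|\nabla u\|_2+\|u\|_2)\|u\|_2\|\Delta s\|_2 ,
\]
so $y'\le C(1+\|\Delta s\|_2^2)y$. Gronwall's lemma and Lemma \ref{LS} exclude $T_{\max}<\infty$. Moreover,
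\[
y(t+1)\le\Big(\int_t^{t+1}y\Big)\exp\Big(C\int_t^{t+1}(1+\|\Delta s\|_2^2)\Big),
\]
so $\limsup\|u\|_2\le C$.

By \eqref{Dv} and Lemma \ref{Lsg}, $\limsup\|\nabla s\|_8\le C$. Now use \eqref{Du} with $h=1$ twice, first with $(q,p)=(\frac85,4)$ and then with $(q,p)=(\frac83,\infty)$. In all three steps $\omega=\frac78<1$. This gives $\limsup\|u\|_4\le C$ and then $\limsup\|u\|_\infty\le C$.
\end{proof}

\subsection{Entropy estimate}
Let $\varphi_j$ be orthonormal eigenfunctions for the $\lambda_j$, and write $f_j=\int_\Omega f\varphi_j$. The function $\mu$ is homogeneous of degree $-1$. It is Lipschitz on $[D_1,\infty)\times[D_2,\infty)$, because $|\partial_p\frac p{p^2+y}|\le p^{-2}$. Hence, for $0<\sigma<\min\{\beta,\delta\}$, the numbers
\[
\mu_j^\sigma:=\lambda_j\mu(p_j-\sigma,q_j-\sigma)=\mu\Big(D_1+\frac{\beta-\sigma}{\lambda_j},D_2+\frac{\delta-\sigma}{\lambda_j}\Big)
\]
satisfy
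\begin{equation}\label{muj}
\lim_{j\to\infty}\mu_j^\sigma=\mu_\infty,\qquad\sup_j\mu_j^\sigma\le\mu_\Omega+C\sigma,
\end{equation}
with $C$ independent of $\sigma$. In the same way, $\mu_\infty\le\mu_\Omega$.

\begin{lemma}\label{Lpass}
For $0<\sigma<\min\{\beta,\delta\}$, $\eps>0$ and all $T<T_{\max}$,
\[
e^{2\sigma T}H(u(T))+\int_0^Te^{2\sigma t}\Big\{I(u)-2\sigma H(u)-\sum_{j\ge1}(\mu_j^\sigma+\eps)u_j^2\Big\}dt\le C_0 .
\]
\end{lemma}

\begin{proof}
Write $s=s^0+s^1$ with $s^0=w^0-v^0$. The first equation of \eqref{sys} gives
\begin{equation}\label{ent}
\frac d{dt}H(u)+I(u)=-\int_\Omega\nabla u\cdot\nabla s\le\eps\|u-\bar u\|_2^2+\frac{\|\Delta s^0\|_2^2}{4\eps}-\sum_{j\ge1}\lambda_ju_js_j^1 .
\end{equation}
Expanding in eigenfunctions shows that
\[
\int_0^\infty e^{2\sigma t}\|\Delta s^0\|_2^2\,dt\le C(\|\nabla v_0\|_2^2+\|\nabla w_0\|_2^2).
\]

Fix $j$, and put $p=p_j-\sigma$, $q=q_j-\sigma$ and $f=e^{\sigma t}u_j\mathbf 1_{(0,T)}$. On $(0,T)$, the function $e^{\sigma t}s_j^1$ is the convolution of $f$ with $(be^{-qt}-ae^{-pt})\mathbf 1_{t>0}$. Plancherel's theorem therefore gives
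\[
-\int_0^Te^{2\sigma t}u_js_j^1\,dt=\frac1{2\pi}\int_\R\Big(\frac{ap}{p^2+z^2}-\frac{bq}{q^2+z^2}\Big)|\hat f(z)|^2dz\le\mu(p,q)\int_0^Te^{2\sigma t}u_j^2\,dt .
\]
Multiply \eqref{ent} by $e^{2\sigma t}$ and integrate. The sum may be integrated termwise, since $\sum\lambda_j|u_js_j^1|\le\|\nabla u\|_2\|\nabla s^1\|_2$. As $\|u-\bar u\|_2^2=\sum_{j\ge1}u_j^2$, the lemma follows.
\end{proof}

\subsection{Liouville theorem}
Let $\Gamma_\tau(x)=(4\pi\tau)^{-1}e^{-|x|^2/4\tau}$. An \emph{ancient solution of mass $m$} is a bounded nonnegative function $U\in C^{2,1}(\R^2\times(-\infty,0])$ with $\int_{\R^2}U(t)=m<\infty$ for all $t$ and
\begin{equation}\label{anc}
U_t=\Delta U+\nabla\cdot(US),\qquad S(t)=\int_0^\infty\nabla(b\Gamma_{D_2\tau}-a\Gamma_{D_1\tau})*U(t-\tau)\,d\tau .
\end{equation}
This class is invariant under rotations, backward time translations, and the scaling $U\mapsto h^2U(hx,h^2t)$.

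Suppose that $m\le M$ and that $U\le K\rho^{-2}$ on $B_\rho(x)\times(-\infty,0]$. Since $\|\nabla\Gamma_\tau\|_1\le C\tau^{-1/2}$ and $|\nabla\Gamma_\tau(z)|\le C\min\{|z|^{-3},\tau^{-3/2}\}$, we have
\begin{equation}\label{ker}
|\nabla\Gamma_\tau*U(t)|(x)\le C\min\{K\rho^{-2}\tau^{-1/2}+\rho^{-3},\ \tau^{-3/2}\}.
\end{equation}
Splitting the integral in \eqref{anc} at $\tau=\rho^2/(1+K)$ gives
\begin{equation}\label{drift}
|S(x,t)|\le C(1+K)^{1/2}\rho^{-1}.
\end{equation}

\begin{lemma}\label{Ldecay}
There is $k_1=k_1(M)$ such that every $k$-symmetric ancient solution with $m\le M$ and $k\ge k_1$ satisfies $\sup|x|^2U(x,t)<\infty$.
\end{lemma}

\begin{proof}
Fix $R>0$. Put $\rho(x)=\min\{|x|,R\}$ and $K=\sup\rho(x)^2U(x,t)$, which is finite. On $B_{\rho(x)/2}(x)$ we have $\rho\ge\rho(x)/2$. Thus \eqref{drift} gives $|S(x,t)|\le C(1+K)^{1/2}/\rho(x)$ for all $x\neq0$.

Consequently $|S|\le1/h$ on $B_h(x)$ for $h=c\rho(x)(1+K)^{-1/2}$, if $c$ is small. Lemma \ref{Lloc}(i) and \eqref{sector} give
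\[
\rho(x)^2U(x,t)\le C(1+K)\Big(\frac h{|x|}+\frac1k\Big)\le C_1(1+K)^{1/2}+\frac{C_1}k(1+K),
\]
where $C_1$ is independent of $R$ and $k$. For $k\ge2C_1$, taking the supremum bounds $K$ independently of $R$. Now let $R\to\infty$.
\end{proof}

\begin{lemma}\label{Liou}
An ancient solution with $\kappa m<4\pi$ and $\sup|x|^2U(x,t)<\infty$ vanishes identically.
\end{lemma}

\begin{proof}
Suppose that $m>0$. In this proof, constants may depend on the scale-invariant quantity $\sup|x|^2U$. By \eqref{drift}, $|x||S|\le C$. Define
\[
Y(r,t)=\int_{|x|>r}U(x,t)\,dx .
\]
Then
\begin{gather*}
Y_r=-\int_{\partial B_r}U\le0,\qquad Y_{rr}=\frac{Y_r}r-\int_{\partial B_r}U_r,\\
Y_t=-\int_{\partial B_r}\Big(U_r+U\,\frac{x\cdot S}r\Big).
\end{gather*}
Therefore
\begin{equation}\label{tail}
Y_t=Y_{rr}+\frac{g(r,t)-1}r\,Y_r .
\end{equation}
Here $g$ is the average of $x\cdot S$ over $\partial B_r$ with weight $U$, and $g=0$ if $U$ vanishes on that circle. In particular $|g|\le C$.

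\emph{Step 1: the drift where $Y$ is small.} We claim that
\begin{equation}\label{claim}
Y(|x_n|,t_n)\to0\quad\Longrightarrow\quad x_n\cdot S(x_n,t_n)\to\frac{\kappa m}{2\pi}.
\end{equation}
Rotate, translate in time and rescale so that $(x_n,t_n)$ becomes $(e_1,0)$. This produces ancient solutions $U_n$ of mass $m$, with the same bounds and with $Y_n(1,0)\to0$. By \eqref{tail} and Lemma \ref{Lloc}(ii), $Y_n(r,t)\to0$ for every $r>0$ and $t<0$. Hence, for each $t<0$, $U_n(t)$ converges to the point mass $m$ at the origin when tested against bounded continuous functions.

The bound \eqref{ker} with $\rho=\frac12$ permits dominated convergence in \eqref{anc}. Since $\int_0^\infty\partial_1\Gamma_{D\tau}(e_1)\,d\tau=-1/(2\pi D)$, we obtain
\[
e_1\cdot S_n(e_1,0)\to\frac m{2\pi}\Big(\frac a{D_1}-\frac b{D_2}\Big)=\frac{\kappa m}{2\pi}.
\]
This proves \eqref{claim}.

As $\kappa m<4\pi$, we can fix $d\in(0,2)$ with $d>\kappa m/(2\pi)$. By \eqref{claim}, there is $\theta\in(0,m)$ such that $g\le d$ wherever $Y<\theta$. Since $Y_r\le0$, it follows that
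\begin{equation}\label{super}
Y_t\ge Y_{rr}+\frac{d-1}r\,Y_r\qquad\text{on the set }\{Y<\theta\}.
\end{equation}

\emph{Step 2: a barrier.} Because $U$ is bounded, there is $r_0>0$ with $Y(r_0,t)\ge\theta$ for all $t\le0$. For $L>0$ set
\[
Z(r,t)=\theta\,\Psi\Big(\frac r{\sqrt{t+L}}\Big),\qquad\Psi(y)=\frac{\int_y^\infty z^{1-d}e^{-z^2/4}\,dz}{\int_0^\infty z^{1-d}e^{-z^2/4}\,dz}.
\]
The denominator is finite because $d<2$. We have $Z_t=Z_{rr}+\frac{d-1}rZ_r$ and $0\le Z\le\theta$. On $[r_0,\infty)\times[-L,0]$, the function $Z$ extends continuously by zero at $t=-L$, and it tends to zero uniformly as $r\to\infty$.

Let $\eta>0$ and $W=Z-Y-\eta(t+L)$. If $W$ were positive somewhere in this region, it would attain a positive maximum at a point with $r>r_0$ and $t>-L$. There $Y<Z\le\theta$, so \eqref{super} would give
\[
0\le W_t\le W_{rr}+\frac{d-1}rW_r-\eta\le-\eta .
\]
Thus $W\le0$. Letting $\eta\to0$ gives $Y(r,0)\ge\theta\Psi(r/\sqrt L)$. Letting $L\to\infty$ gives $Y(r,0)\ge\theta$ for all $r\ge r_0$. This contradicts the integrability of $U(\cdot,0)$.
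\end{proof}

\section{Proofs of the theorems}

\subsection{Boundedness of symmetric solutions}

\begin{lemma}\label{Lblow}
Let $\Omega$ be a disc centred at the origin and let $\kappa M<4\pi$. There is $k_0$ such that, for each $k\ge k_0$, some constant $K$ has the following property. Consider a $k$-symmetric solution with $m\le M$, and an interval $[t',t'+\ell]\subset(0,T_{\max})$ with $0<\ell\le1$ on which
\begin{equation}\label{free}
\|\nabla v^0(t)\|_\infty+\|\nabla w^0(t)\|_\infty\le\ell^{-1/2}.
\end{equation}
Then $\|u(t'+\ell)\|_\infty\le K/\ell$.
\end{lemma}

\begin{proof}
Otherwise there are such solutions and intervals with $\ell_n\|u_n(t_n'+\ell_n)\|_\infty\to\infty$. Let $t_n$ maximize $(t-t_n')\|u_n(t)\|_\infty$ over $[t_n',t_n'+\ell_n]$. Put
\[
\tau_n=t_n-t_n',\qquad h_n=\|u_n(t_n)\|_\infty^{-1/2}.
\]
Then $\tau_n/h_n^2\to\infty$, $h_n\to0$, and $\|u_n(t)\|_\infty\le2h_n^{-2}$ on $[t_n-\tau_n/2,t_n]$.

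For large $n$ and $t\in[t_n-\tau_n/4,t_n]$, \eqref{Dv} and Lemma \ref{Lsg} give
\begin{equation}\label{grad}
\|\nabla v_n(t)\|_\infty\le\ell_n^{-1/2}+C\int_0^{h_n^2}\frac{d\tau}{h_n^2\sqrt\tau}+C\int_{h_n^2}^\infty(1+\tau^{-3/2})e^{-\beta\tau}d\tau\le\frac C{h_n}.
\end{equation}
The same bound holds for $w_n$. These constants, and those in Step 1, are independent of $k$ and of the sequence.

\emph{Step 1: the maximum is near the centre.} Choose $x_n$ with $u_n(x_n,t_n)=h_n^{-2}$. For $\eta\in(0,1)$, let $f_n=e^{\eta h_n^2\Delta}u_n(t_n-\eta h_n^2)$. By \eqref{Du}, \eqref{grad} and Lemma \ref{Lsg},
\[
\|u_n(t_n)-f_n\|_\infty\le C\sqrt\eta\,h_n^{-2},\qquad\|\nabla f_n\|_\infty\le C\eta^{-1/2}h_n^{-3}.
\]
Fix $\eta$ with $C\sqrt\eta\le\frac12$. Then $f_n\ge\frac14h_n^{-2}$ on $\Omega\cap B_{ch_n}(x_n)$ for some $c>0$, so $f_n$ has mass at least some $c_1>0$ there. The function $f_n$ is nonnegative and $k$-symmetric, with mass at most $M$. If $x_n\ne0$, \eqref{sector} gives $c_1\le M(ch_n/|x_n|+1/k)$. We take $k_0\ge\max\{2,k_1,2M/c_1\}$ and conclude that $|x_n|\le Ch_n$.

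\emph{Step 2: the limit is an ancient solution.} Define
\[
(U_n,P_n,Q_n)(x,t)=(h_n^2u_n,\ h_n\nabla v_n,\ h_n\nabla w_n)(h_nx,t_n+h_n^2t).
\]
These functions are uniformly bounded on cylinders that exhaust $\R^2\times(-\infty,0]$. They satisfy
\[
\partial_tU_n=\Delta U_n+\nabla\cdot(U_n(Q_n-P_n)),\qquad\partial_tP_n=D_1\Delta P_n-\beta h_n^2P_n+a\nabla U_n,
\]
and the analogous equation for $Q_n$.

By Lemma \ref{Lloc}(i), along a subsequence $U_n\to U$ locally uniformly up to $t=0$, while $(P_n,Q_n)\to(P,Q)$ weakly-$*$. The limit $U$ is $k$-symmetric, with $0\le U\le2$ and $\int U(t)\le M$. By Step 1, $\max U(\cdot,0)=1$.

We have $P_t=D_1\Delta P+a\nabla U$ in distributions. Hence
\[
P-a\int_0^\infty\nabla\Gamma_{D_1\tau}*U(t-\tau)\,d\tau
\]
is a bounded solution of a heat equation on $\R^2\times(-\infty,0)$, and so is a constant vector. This vector is fixed by the rotation through $2\pi/k$, so it is zero. The same argument applies to $Q$. Thus $U$ satisfies \eqref{anc} with $S=Q-P$.

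Since $U$ is H\"older continuous, Schauder theory shows that $S$ and $\nabla S$ are H\"older continuous, and then that $U$ is classical. Testing with cut-offs at radius $R\to\infty$, and using the boundedness of $S$, shows that the mass of $U$ is constant in time. Lemmas \ref{Ldecay} and \ref{Liou} now give $U\equiv0$, a contradiction.
\end{proof}

\subsection{Boundedness in general domains}

\begin{lemma}\label{Lgen}
If $m\le M$ and $\mu_\infty M<N$, then \eqref{crit} holds with $\sigma=\frac12\min\{\beta,\delta\}$.
\end{lemma}

\begin{proof}
Choose $\eps>0$ such that $c:=\frac N{(1+\eps)M}-\mu_\infty-3\eps>0$. By \eqref{muj}, only finitely many $\mu_j^\sigma$ exceed $\mu_\infty+\eps$. Also $|u_j|\le M\|\varphi_j\|_\infty$. Hence
\[
\sum_{j\ge1}(\mu_j^\sigma+\eps)u_j^2\le(\mu_\infty+2\eps)\|u\|_2^2+C .
\]
Next, $H(u)\le\int_\Omega u\ln u+|\Omega|/e$, so $2\sigma H(u)\le\eps\|u\|_2^2+C$. Together with \eqref{GN}, these bounds show that the braces in Lemma \ref{Lpass} are at least $c\|u\|_2^2-C$. Since $H\ge0$, \eqref{crit} follows.
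\end{proof}

\subsection{Convergence and decay rate}

\begin{lemma}\label{Lconv}
If $\mu_\Omega m<c_\Omega$, then the solution of \eqref{sys} is global and converges exponentially in $L^\infty$ to $(\bar u,a\bar u/\beta,b\bar u/\delta)$.
\end{lemma}

\begin{proof}
We have $\mu_\infty m\le\mu_\Omega m<N$. By Lemmas \ref{Lgen} and \ref{Lcrit}, the solution is global and bounded. By \eqref{CK} and \eqref{muj}, the braces in Lemma \ref{Lpass} are at least
\[
\Big(\frac{c_\Omega}m-\frac{2\sigma}{\bar u}-\mu_\Omega-C\sigma-\eps\Big)\|u-\bar u\|_2^2 .
\]
This is nonnegative for small $\sigma$ and $\eps$. Hence $H(u(t))\le C_0e^{-2\sigma t}$ and $\|u-\bar u\|_1\le C_0e^{-\sigma t}$. Interpolation with the $L^\infty$ bound gives $\|u-\bar u\|_4\le C_0e^{-\sigma t/4}$.

The function $v-a\bar u/\beta$ solves the second equation of \eqref{sys} with source $a(u-\bar u)$. Duhamel's formula and Lemma \ref{Lsg} therefore give
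\[
\|v(t)-a\bar u/\beta\|_{W^{1,\infty}}\le C_0e^{-\sigma t/4}\qquad(t\ge1),
\]
and likewise for $w$. Finally, \eqref{Du} with $h=1$ gives, for $t\ge2$,
\[
\|u(t)-\bar u\|_\infty\le C\|u(t-1)-\bar u\|_1+C_0\sup_{[t-1,t]}\|\nabla s\|_\infty\le C_0e^{-\sigma t/4}.\qedhere
\]
\end{proof}

\subsection{Sharpness of the conditions}

\begin{lemma}\label{Lsteady}
If $\kappa M>4\pi$, there are steady states with $\int_\Omega u_n\le M$ and $\|u_n\|_\infty\to\infty$. If $\Omega$ is a disc and $\kappa M>8\pi$, they can be chosen radial.
\end{lemma}

\begin{proof}
Let
\[
G=a(\beta-D_1\Delta)^{-1}-b(\delta-D_2\Delta)^{-1},\qquad E(f)=\frac12\int_\Omega fGf,
\]
with Neumann boundary conditions. Any smooth solution of $u=ce^{Gu}$ with $c>0$ gives a steady state, with $v=a(\beta-D_1\Delta)^{-1}u$ and $w=b(\delta-D_2\Delta)^{-1}u$. Let $\mathcal P$ be the set of probability densities with $H<\infty$. In the second case, we restrict $\mathcal P$ to radial densities.

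\emph{Step 1: $H-ME$ is unbounded below on $\mathcal P$.} The eigenvalues $g_j=a/p_j-b/q_j$ of $G$ satisfy $(1+\lambda_j)g_j\to\kappa$. So for $0<\kappa'<\kappa$, $f\in\mathcal P$ and $0\ne\phi\in H^1(\Omega)$,
\[
2E(f)\ge\kappa'\|f\|_{(H^1)^*}^2-C\ge\kappa'\frac{(\int_\Omega f\phi)^2}{\|\phi\|_{H^1}^2}-C .
\]
In the first case take $x_0\in\partial\Omega$ and $A=\pi$. In the second take the centre as $x_0$, and $A=2\pi$. Let $f$ be the uniform density on $\Omega\cap B_{e^{-L}}(x_0)$, and let $\phi=\min\{L,\ln_+(1/|x-x_0|)\}$. As $L\to\infty$,
\[
H(f)=2L+O(1),\qquad\int_\Omega f\phi=L,\qquad\|\phi\|_{H^1}^2=AL+O(1).
\]
Thus $H(f)-ME(f)\le(2-\frac{\kappa'M}{2A})L+O(1)$. This tends to $-\infty$ if $\kappa'$ is close to $\kappa$.

\emph{Step 2: a truncated problem.} Choose $\psi_n\in C^1(\R)$ with $0\le\psi_n'\le1$, $\psi_n(z)=z$ for $z\le n$, and $\psi_n\le n+1$. We minimize $\Phi_n=H-M\psi_n(E)$ over $\mathcal P$.

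A minimizing sequence has bounded entropy, so it is weakly precompact in $L^1$. It is also precompact in $(H^1)^*$. Indeed, $f|\phi|\le\eps(f\ln f+e^{|\phi|/\eps})$ for every $\eps>0$, and Trudinger's inequality gives $\int_\Omega e^{|\phi_i|/\eps}\to|\Omega|$ whenever $\phi_i\rightharpoonup0$ in $H^1$. Since $E$ is continuous on $(H^1)^*$ and $H$ is weakly lower semicontinuous, a minimizer $f_n$ exists.

Put $m_n=M\psi_n'(E(f_n))\in[0,M]$ and $\tilde f=e^{m_nGf_n}/\int_\Omega e^{m_nGf_n}$. By Trudinger's inequality, $\tilde f$ lies in every $L^p$ with $p<\infty$, so $\tilde f\in\mathcal P$. Varying $f_n$ along the segment towards $\tilde f$ and using the convexity of $H$, we get
\[
0\le H(\tilde f)-H(f_n)-m_n\int_\Omega(\tilde f-f_n)Gf_n=-\int_\Omega f_n\ln\frac{f_n}{\tilde f}.
\]
Hence $f_n=\tilde f$. By elliptic regularity, $u_n=m_nf_n$ is a smooth steady state of mass $m_n$.

\emph{Step 3: concentration.} By Step 1, $\Phi_n(f_n)\to-\infty$. Since $H\ge0$ and $\psi_n(z)\le z$, it follows that $E(f_n)\to\infty$. If a subsequence of $u_n$ were bounded in $L^\infty$, then $f_n=e^{Gu_n}/\int_\Omega e^{Gu_n}$ and $E(f_n)$ would be bounded along it. Therefore $\|u_n\|_\infty\to\infty$.
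\end{proof}

\begin{lemma}\label{Linst}
The constant state is linearly unstable for all large masses if, for some $j\ge1$, either $bp_j<aq_j$ or $b(q_j+\lambda_j)<a(p_j+\lambda_j)$.
\end{lemma}

\begin{proof}
Drop the index $j$. The characteristic polynomial of this mode is
\[
(z+\lambda)(z+p)(z+q)+\bar u\lambda\{b(z+p)-a(z+q)\}=:z^3+A_2z^2+A_1z+A_0 .
\]
If no root has positive real part, the Routh-Hurwitz criterion gives $A_0\ge0$ and $A_1A_2-A_0\ge0$. Both quantities are affine in $\bar u$, with slopes $\lambda(bp-aq)$ and $\lambda\{b(q+\lambda)-a(p+\lambda)\}$ respectively. Under the hypothesis, one of them is negative for large $\bar u$.
\end{proof}

\subsection{Proof of Theorems \ref{T1}, \ref{T2} and \ref{T3}}

For Theorem \ref{T1}(i), take a $k$-symmetric solution with $k\ge k_0$ and $m\le M$. By Lemma \ref{Lsg}, the left side of \eqref{free} is bounded for $t$ away from $0$ and tends to zero as $t\to\infty$.

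If $T_{\max}<\infty$, then \eqref{free} holds on $[T_{\max}/2,T_{\max})$ for some small fixed $\ell$. Lemma \ref{Lblow} then bounds $u$ up to $T_{\max}$, contrary to Lemma \ref{LS}. So the solution is global. For large $t$ we may take $\ell=1$, which gives $\limsup\|u\|_\infty\le K$. Radial data are $k$-symmetric for every $k$, so they are included.

Theorem \ref{T2}(i) follows from Lemmas \ref{Lgen} and \ref{Lcrit} and from \eqref{mu0}. Part (ii) of both theorems is Lemma \ref{Lsteady}. These steady states rule out dissipativity up to mass $M$, which gives the two equivalences.

The first assertion of Theorem \ref{T3} is Lemma \ref{Lconv}. The ratios $p_j/q_j$ move monotonically from $p_1/q_1$ towards $D_1/D_2$. By \eqref{mu0}, condition \eqref{stab} is therefore equivalent to $\mu_\Omega=0$.

If \eqref{stab} fails, then $bp_j<aq_j$ or $bq_j<ap_j$ for some $j$. In the first case Lemma \ref{Linst} applies directly. In the second it applies after $p_j$ and $q_j$ are multiplied by a large common factor. If $D_1\le D_2$ and $p_1\le q_1$, then $p_j\le q_j$ for all $j$, so the second case implies the first. This completes the proofs. \qed

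\end{document}
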